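\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\ii}{{\rm i}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}
\thispagestyle{empty}

\title{\bf Optical theorem for Aharonov-Bohm scattering\\ off vortices of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scattering off finitely many impermeable magnetic vortices of
arbitrary shape is studied, under Dirichlet, position-dependent Robin
or mixed boundary conditions. We obtain the optical theorem and find
the short-wavelength limits of its terms, averaged over a band of
wave numbers of width $\eta$. The limits depend only on the
geometrical shadow and the fluxes. The error is $O(\eta^{-1/2})$
uniformly in the shape, and the exponent cannot be improved. Neither
convexity nor the absence of trapped rays is assumed. For a smooth
strictly convex vortex no averaging is needed, and the limiting
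angular distribution is found as well.
\end{abstract}

\section{Introduction}

The optical theorem ties the total cross section to the forward
scattering amplitude. In Aharonov-Bohm scattering \cite{Aha} both are
infinite when the flux $\mu$, in units of the London flux quantum, is
not an integer. Sitenko and Vlasii \cite{SV} obtained a relation
between finite quantities for an impermeable circular vortex of radius
$r_c$ with a constant Robin parameter. They wrote the amplitude as
$f=f_0+f_c$, where $f_0$ belongs to an infinitely thin vortex, and
found that, as the wave number $k$ tends to infinity,
\begin{equation}
\sqrt{\frac{2\pi}{k}}\,f_c(k,0)\to2\ii r_c\cos(\mu\pi),\qquad
\sigma\equiv\int_{-\pi}^{\pi}d\varphi\,|f_c(k,\varphi)|^2\to4r_c .
\label{old}
\end{equation}
Their derivation rests on the separation of variables, as do the
companion and later studies \cite{SV2,Sit}, which include penetrable
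vortices.

Less is known without rotational symmetry. High-velocity estimates of
the scattering operator \cite{Wed} give the Aharonov-Bohm phases of
wave packets that miss the obstacles. Tamura \cite{Tam} found three
terms of the semiclassical total cross section for two point-like
vortices of zero total flux. At zero flux, the total cross section of
a smooth strictly convex body tends to twice the geometrical one
\cite{Maj}. For a general Lipschitz body in three dimensions,
Lakshtanov and Vainberg \cite{LV} proved an asymptotic upper bound of
four geometrical cross sections, after averaging over intervals of $k$
of bounded length.

There are two difficulties in extending \eqref{old} to general shapes:
a) rays can be trapped or diffracted by corners, so that no usable
approximation to the wave function is available, and b) multiple
reflections can return rays to the forward direction, so that the
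cross section may oscillate in $k$ and have no limit \cite{LSV,LV}. We
overcome both by one observation. A wave that goes around an obstacle
arrives later than one that goes straight, and an average over a band
of wave numbers is sensitive only to the earliest arrivals. For the
average over a band of width $\eta$ we prove, in particular, that
\begin{equation}
\overline{\sigma}=2w+4\sum_J|J|\sin^2(\mu_J\pi)+O(\eta^{-1/2}).
\label{new}
\end{equation}
Here $w$ is the total width of the shadow, $J$ runs over the gaps in
the shadow, and $\mu_J$ is the flux lying beyond gap $J$. The forward
diffraction amplitude is found with the same accuracy.

The use of wave packets to estimate energy-averaged cross sections goes
back to Enss and Simon \cite{Ens}, and a beam of finite width replaces
the plane wave also in \cite{LV}. The idea that causality governs
frequency-averaged extinction appears in work on electromagnetic sum
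rules \cite{Gus}. However, we know of no earlier proof of \eqref{new}
for general shapes, even at zero flux.

Section 2 treats an auxiliary problem, the passage of a short pulse
past tubes without flux. The fluxes are introduced in Section 3, where
the main results are derived, and Section 4 discusses them. Estimates
for wave packets, the convex case and the optimality of the error are
worked out in Appendices A, B and C.

\section{Scattering of a pulse off impermeable tubes}

We work in the plane orthogonal to the tubes, with coordinates $(x,y)$
or $(r,\varphi)$; the particle comes from $x=-\infty$. The sections
$K_1,\dots,K_N$ of the tubes are disjoint, compact and connected, and
the complement $\Omega$ of their union $K$ is connected. The unit of
length is such that $K$ lies in the disc $r<1$. The projection of
$K_j$ on the $y$-axis is an interval $I_j$. The shadow is
$I=\bigcup_jI_j$, and $w$ is its measure.

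In units $\hbar^2/2m=1$, the hamiltonian $H$ is defined by the
quadratic form
\begin{equation}
\mathfrak h(u,u)=\int_\Omega|Du|^2+\int_{\partial\Omega}\beta|u|^2,
\label{form}
\end{equation}
where $D=\nabla$ in this section. For the Dirichlet condition the form
is closed from $C_0^\infty(\Omega)$, and no regularity of $K$ is
required. Otherwise the boundary is Lipschitz, $\beta$ is a bounded
real function, and $u$ may be required to vanish on a part of the
boundary. In all cases $H\geq-E_0$ for some $E_0\geq0$, and $E_0=0$
will do if $\beta\geq0$. Scalar products are linear in the first
argument, and $C$ denotes constants that may change from line to line.

Our tool is the auxiliary wave equation $\partial_t^2u+Hu=0$. Its
propagator $\cos(t\sqrt H)$ has norm at most $\cosh(t\sqrt{E_0})$ and
unit speed of propagation:
\begin{equation}
\langle\cos(t\sqrt H)u,v\rangle=0\qquad\mbox{for }\ 0\leq t<d_{uv},
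\label{speed}
\end{equation}
where $d_{uv}$ is the infimum of the lengths of paths \emph{in
$\Omega$} joining the supports of $u$ and $v$. We recall why this
standard fact holds in the present generality. For bounded real $\phi$
with $|\nabla\phi|\leq\lambda$ in $\Omega$, one has
${\rm Re}\,\mathfrak h(u,e^{2\phi}u)\geq-(E_0+\lambda^2)\|e^\phi u\|^2$.
This gives the Davies-Gaffney bound
$|\langle e^{-t(H+E_0)}u,v\rangle|\leq e^{-d_{uv}^2/4t}\|u\|\|v\|$,
which is equivalent to \eqref{speed} for $H+E_0$ \cite{Sik}. The
constant $E_0$ is removed by iterating Duhamel's formula.

Put $X=5$ and $U=2\cos(2X\sqrt H)$, and consider two pulses,
\begin{equation}
u_-=a(y)P_-(x+X),\qquad u_+=b(y)P_+(x-X).
\label{pulses}
\end{equation}
The profiles $a$ and $b$ have compact support, $|a|,|b|\leq1$, and
$a=1$ within unit distance of the support of $b$. The functions
$P_\pm\in L^2(\mathbb R)$ are supported in $[-\varepsilon,\varepsilon]$,
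where $\ell\equiv\sqrt{12X\varepsilon}<1/3$. We claim that
\begin{equation}
\Bigl|\langle Uu_-,u_+\rangle-\langle P_-,P_+\rangle\int dy\,Tb^*\Bigr|
\leq CN\sqrt\varepsilon\,\|P_-\|\|P_+\|,
\label{front}
\end{equation}
where $T=0$ on $I$, $T=1$ elsewhere, and $C$ depends on $E_0$ only.

Consider a path of length at most $2X+\varepsilon$ that joins the slabs
$|x\pm X|\leq\varepsilon$. The total variation $V$ of $y$ along it obeys
$(2X-2\varepsilon)^2+V^2\leq(2X+\varepsilon)^2$, whence $V<\ell$. By
\eqref{speed}, the value of $Uu_-$ at height $y$ in the right slab
therefore depends only on the values of $a$ in $[y-\ell,y+\ell]$. We
split $b$ into three parts.

(i) \emph{Heights within $3\ell$ of an end of some $I_j$.} This set has
measure at most $12N\ell$, and $a$ can be cut down to a set of measure
at most $16N\ell$. By the Schwarz inequality, this part contributes at
most $CN\ell\|P_-\|\|P_+\|$ to each term on the left of \eqref{front}.

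(ii) \emph{The remaining heights in $I$.} Let $[y-\ell,y+\ell]\subset I_j$.
A path of the above kind ending at height $y$ runs from $x<-1$ to $x>1$
strictly between the lowest and the highest levels of $K_j$. Since
$K_j$ is connected, the path must meet it. So there is no such path in
$\Omega$, and
\begin{equation}
Uu_-=0\qquad\mbox{for }\ |x-X|\leq\varepsilon,\quad[y-\ell,y+\ell]\subset I_j .
\label{dark}
\end{equation}

(iii) \emph{The remaining heights outside $I$.} We may replace $a$ by a
smooth $\gamma(y)$ which equals 1 within $2\ell$ of this part of the
support of $b$ and vanishes near $I$. By density we may take $P_-$
smooth. The function
\begin{equation}
z=\gamma(y)\left[P_-(x+X-t)+P_-(x+X+t)\right]
\label{z}
\end{equation}
vanishes near $K$, has zero initial velocity, and solves the wave
equation with a source proportional to $\gamma''$. At time $t$ the
source lies in $x\leq t-X+\varepsilon$. Its squared distance from the
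part of $u_+$ in question is thus at least
\[
[\max(2X-t-2\varepsilon,0)]^2+4\ell^2>(2X-t)^2 .
\]
By Duhamel's formula and \eqref{speed}, the source has no effect there
at time $2X$. Hence $Uu_-=P_-(x-X)$ on the support of this part of
$u_+$, and the two terms in \eqref{front} agree exactly. This proves
\eqref{front}.

\section{Scattering off impermeable magnetic vortices}

Now let $D=\nabla-\ii{\bf A}$. The potential is smooth and curl-free in
$\Omega$, and is smooth up to the boundary unless the condition is
purely Dirichlet. Its circulation around $K_j$ is $2\pi\mu_j$. We put
$\mu=\sum_j\mu_j$ and choose the gauge so that ${\bf A}=\mu\nabla\varphi$
for $r\geq1$. In the half-planes $\pm x\geq1$ we have
${\bf A}=\nabla\Theta_\pm$, where $\Theta_+=\mu\varphi$ with
$|\varphi|<\pi/2$, and $\Theta_-=\mu(\varphi-\pi)$ with
$|\varphi-\pi|<\pi/2$. Define
\begin{equation}
T(y)=\begin{cases}0,&y\in I,\\
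e^{\ii\pi[\mu_>(y)-\mu_<(y)]},&y\notin I,\end{cases}
\qquad T_0(y)=e^{-\ii\mu\pi\,\sgn(y)},
\label{T}
\end{equation}
where $\mu_>$ and $\mu_<$ are the total fluxes above and below height
$y$, and $\sgn(0)=1$.

Relations \eqref{front} and \eqref{dark} remain true with this $T$, if
$u_\pm$ are multiplied by $e^{\ii\Theta_\pm}$. Indeed, \eqref{speed} and
steps (i) and (ii) are unchanged. In step (iii) we multiply \eqref{z}
by $e^{\ii\Theta}$, where $\Theta=\int_{-\infty}^xA_x\,dx'$ is a primitive
of ${\bf A}$ for $y\notin I$. It equals $\Theta_-$ for $x\leq-1$, and
closing the line by a large semicircle shows that
$e^{\ii\Theta}=Te^{\ii\Theta_+}$ for $x\geq1$.

We use the following standard facts of exterior scattering theory
\cite{Wil,Rui}; outside the unit disc the flux merely changes the order
of the Hankel functions from $|n|$ to $|n-\mu|$. For sequences put
$(g,h)_k=k^{-1}\sum_ng_nh_n^*$. For each square-summable $g$ there is a
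unique solution of $(D^2+k^2)\psi=0$ that obeys the boundary condition
and has the asymptotics
\begin{equation}
\psi_g\sim\frac1{\sqrt{2\pi kr}}\sum_{n\in\mathbb Z}e^{\ii n\varphi}
\left[(-1)^ng_ne^{-\ii(kr-\pi/4)}+g'_ne^{\ii(kr-\pi/4)}\right].
\label{asym}
\end{equation}
It depends continuously on $g$ in the local $L^2$ norms, and
$g'=S(k)g$ with unitary $S(k)$. The superposition
${\cal W}[G]=(2\pi)^{-1/2}\int_0^\infty dq\,\psi_{G(q)}$ over wave
numbers $q$ satisfies
\begin{equation}
\|{\cal W}[G]\|^2=\int_0^\infty dq\,\|G(q)\|_q^2,\qquad
H{\cal W}[G]={\cal W}[q^2G].
\label{iso}
\end{equation}
As $t\to-\infty$ ($+\infty$), $e^{-\ii tH}{\cal W}[G]$ is asymptotic in
norm to the corresponding superposition of the converging (diverging)
terms of \eqref{asym} alone.

We assign to partial wave $n$ the impact parameter $y_n=(\mu-n)/k$, and
to a function $a(y)$ the sequence ${\bf a}=(a(y_n))$. The incident
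plane wave corresponds to the constant sequence ${\bf1}$. An infinitely
thin vortex at the origin has the diagonal $S$-matrix $S_0$ with
entries $T_0(y_n)$, and the amplitude \cite{Aha,SV}
\begin{equation}
f_0=\frac{\sin(\mu\pi)}{\sqrt{2\pi k}}\sum_n\sgn(n-\mu)e^{\ii n\varphi}
=\frac{\ii\sin(\mu\pi)}{\sqrt{2\pi k}}\,
\frac{e^{\ii(\lfloor\mu\rfloor+1/2)\varphi}}{\sin(\varphi/2)},
\label{f0}
\end{equation}
understood as a principal value. The full amplitude is $f=f_0+f_c$, with
\begin{equation}
f_c(k,\varphi)=\frac{-\ii}{\sqrt{2\pi k}}\sum_nc_ne^{\ii n\varphi},
\qquad c=(S-S_0){\bf1}.
\label{fc}
\end{equation}
The matrix elements of $S-S_0$ decrease exponentially (Appendix A), so
$f_c$ is smooth. To describe the forward peak we introduce
\begin{equation}
F(k,\xi)=-\ii\sqrt{\frac{2\pi}k}\,e^{-\ii\mu\xi/k}f_c(k,\xi/k)
=-\frac1k\sum_nc_ne^{-\ii\xi y_n}.
\label{F}
\end{equation}

\subsection{Optical theorem}

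By unitarity, $(S-S_0)^\dag(S-S_0)=S_0^\dag(S_0-S)+(S_0-S)^\dag S_0$.
Summing all the matrix elements, we obtain
\begin{equation}
\sigma=\|c\|_k^2=2\,{\rm Re}\,\bigl((S_0-S){\bf1},S_0{\bf1}\bigr)_k .
\label{opt1}
\end{equation}
This is relation (40) of \cite{SV}, now for any shape. Substitute
$T_0(y_n)=\cos(\mu\pi)+\ii\sin(\mu\pi)\,\sgn(n-\mu)$. By \eqref{f0} and
Parseval's identity, the sine term contributes
$-2\,{\rm Re}\ {\rm p.v.}\!\int d\varphi\,f_cf_0^*$ to the right-hand side.
Therefore, at every wavelength,
\begin{equation}
\sigma_{\rm ex}\equiv{\rm p.v.}\!\int_{-\pi}^\pi d\varphi\left(|f|^2-|f_0|^2\right)
=2\sqrt{\frac{2\pi}k}\,\cos(\mu\pi)\,{\rm Im}f_c(k,0).
\label{opt2}
\end{equation}
This form is analogous to the optical theorem for charged particles
\cite{Hol}. The excess cross section $\sigma_{\rm ex}$ is built from
intensities alone, and it vanishes identically at half-integer total
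flux.

\subsection{Short-wavelength limit}

Fix $\alpha_0\in C_0^\infty(-1,1)$ of unit $L^2$ norm. For
$1\leq\eta\leq k/2$, define the average of a function of the wave
number by
\begin{equation}
\overline G=\int dq\,|\alpha(q)|^2G(q),\qquad
\alpha(q)=\eta^{-1/2}\alpha_0\Bigl(\frac{q-k}\eta\Bigr).
\label{av}
\end{equation}
For noninteger $\mu$, the quantity $\sigma$ depends on where the thin
reference vortex is put. When dealing with $\sigma$ in this case, we
put it inside the shadow: $[-\delta,\delta]\subset I_j$ for some $j$ and
some $\delta>0$. The main result is the following.

\medskip\noindent
\emph{For all the shapes and boundary conditions of Section 2, and for
all fluxes,}
\begin{align}
\overline{F(\cdot,\xi)}&=F_\infty(\xi)+O(\eta^{-1/2}),\qquad
F_\infty(\xi)=\int dy\,(T_0-T)e^{-\ii\xi y},\label{main1}\\
\overline\sigma&=2\int dy\left[1-{\rm Re}(TT_0^*)\right]+O(\eta^{-1/2}),\label{main2}\\
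\overline{\sigma_{\rm ex}}&=2\cos(\mu\pi)\int dy\left[\cos(\mu\pi)-{\rm Re}\,T\right]
+O(\eta^{-1/2}).\label{main3}
\end{align}
\emph{The constants depend only on $N$, $E_0$ and $\alpha_0$, and in
addition on a bound for $|\xi|$ in \eqref{main1} and, for noninteger
$\mu$, on $\delta$ in \eqref{main2}.}
\medskip

The integrands vanish for $|y|>1$. On a gap $J$, i.e.\ a bounded
component of $\mathbb R\setminus I$, we have $TT_0^*=e^{\pm2\ii\mu_J\pi}$.
Here $\mu_J$ is the total flux on the side of $J$ away from the origin
(on either side, if $\mu$ is an integer). Thus \eqref{main2} is the
same as \eqref{new}. Relation \eqref{main3} follows from \eqref{opt2}
and \eqref{main1}.

To prove \eqref{main1} and \eqref{main2}, fix $a,b_0\in C_0^\infty(\mathbb R)$
with values in $[0,1]$, such that $b_0=1$ for $|y|\leq20$ and $a=1$
within unit distance of the support of $b_0$. Put $b=b_0e^{\ii\xi y}$ in
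the case of $F$, and $b=b_0T_0$ in the case of $\sigma$. By \eqref{F}
and \eqref{opt1}, we have, respectively,
\begin{equation}
F=\bigl((S_0-S){\bf a},{\bf b}\bigr)_q+O(\tau),\qquad
\sigma=2\,{\rm Re}\bigl((S_0-S){\bf a},{\bf b}\bigr)_q+O(\tau),
\label{cut}
\end{equation}
where $\tau(q)$ is the sum of $|(S-S_0)_{mn}|$ over
$\max(|y_m|,|y_n|)>20$. Appendix A shows that $\overline\tau=O(2^{-k})$.
The Riemann sum $(S_0{\bf a},{\bf b})_q$ equals
$\int dy\,T_0b^*+O(k^{-1})$. It remains to prove that
\begin{equation}
\overline{(S{\bf a},{\bf b})}=\int dy\,Tb^*+O(\eta^{-1/2}).
\label{key}
\end{equation}

Introduce the wave packets
\[
\Psi_-={\cal W}[\alpha e^{\ii qX}{\bf a}],\qquad
\Psi_-'={\cal W}[\alpha e^{3\ii qX}{\bf a}],\qquad
\Psi_+={\cal W}[\alpha e^{-\ii qX}S^{-1}{\bf b}].
\]
Since $2\cos(2qX)e^{\ii qX}-e^{3\ii qX}=e^{-\ii qX}$, relations \eqref{iso}
give the exact identity
\begin{equation}
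\overline{(S{\bf a},{\bf b})}=\langle U\Psi_--\Psi_-',\Psi_+\rangle .
\label{exact}
\end{equation}
Fix $\varepsilon_0>0$ so that $\varepsilon_0+\sqrt{12X\varepsilon_0}$ is less
than $1/3$, and also less than $\delta$ if $b$ has a jump. Let $P$ be
the function $(2\pi)^{-1/2}\int dq\,\alpha e^{\ii qx}$ cut off to
$|x|\leq\varepsilon_0$. By Plancherel's theorem,
\begin{equation}
\|xP\|\leq C\eta^{-1},\qquad\|P\|^2=1+O(\eta^{-2}).
\label{P}
\end{equation}
Appendix A shows that, up to errors of norm $O(\eta^{-1/2})$,
\begin{equation}
\begin{gathered}
\Psi_-\simeq e^{\ii\Theta_-}a(y)P(x+X),\qquad
\Psi'_-\simeq e^{\ii\Theta_-}a(y)P(x+3X),\\
\Psi_+\simeq e^{\ii\Theta_+}b(y)P(x-X)+\Xi .
\end{gathered}
\label{packets}
\end{equation}
Here $\Xi=0$ if $b$ is smooth. If $b$ has a jump at $y=0$, then $\Xi$
has bounded norm and is supported within distance $\varepsilon_0$ of
the point $(X,0)$.

Insert \eqref{packets} into \eqref{exact}. The pulse at $x=-3X$ does not
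overlap the outgoing terms, and $\Xi$ drops out by \eqref{dark} with
$\varepsilon=\varepsilon_0$. What remains is the scalar product in
\eqref{front} with $P_\pm=P$. Write $P=\sum_{j\geq0}P_j$, where $P_0$ is
the restriction of $P$ to $\eta|x|\leq1$ and $P_j$ is its restriction to
$2^{j-1}<\eta|x|\leq2^j$. By \eqref{P}, $\|P_j\|\leq C2^{-j}$. We apply
\eqref{front} to each pair $P_i,P_j$ with
$\varepsilon=\min(\varepsilon_0,2^{\max(i,j)}/\eta)$. The main terms add up
to $\|P\|^2\int dy\,Tb^*$, and the errors to at most
\[
CN\eta^{-1/2}\sum_{i,j\geq0}2^{\max(i,j)/2-i-j}=O(\eta^{-1/2}).
\]
This proves \eqref{key}, and with it \eqref{main1}--\eqref{main3}.

The exponent $1/2$ cannot be increased. For a Dirichlet plate parallel
to the beam and carrying no flux, the main term of \eqref{main2} is
zero, whereas $\liminf_{k\to\infty}\sqrt k\,\sigma(k)>0$ (Appendix C).
At $\eta=k/2$ the error is then of exact order $\eta^{-1/2}$.

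\subsection{Scattering amplitude for a convex vortex}

For a single vortex with shadow $I=[y_-,y_+]\ni0$, we have
\begin{equation}
F_\infty(\xi)=\frac2\xi\left[e^{-\ii\xi(y_++y_-)/2}
\sin\left(\mu\pi+\frac{w\xi}2\right)-\sin(\mu\pi)\right].
\label{single}
\end{equation}
In Appendix B we prove that averaging can be dispensed with in the
convex case.

\medskip\noindent
\emph{Let $N=1$, let the boundary be smooth with positive curvature and
enclose the origin, and let ${\bf A}$ be smooth up to it. Impose the
Dirichlet condition or the Robin condition with any smooth real
$\beta$. Then, as $k\to\infty$,}
\begin{equation}
F(k,\xi)\to F_\infty(\xi),\qquad\sigma\to2w,\qquad
\sigma_{\rm ex}\to2w\cos^2(\mu\pi),
\label{conv1}
\end{equation}
\begin{equation}
\int_{-\pi}^\pi d\varphi\left||f_c(k,\varphi)|^2-\frac k{2\pi}|F_\infty(k\varphi)|^2
-\frac{r_c(\varphi)}2\left|\sin\frac\varphi2\right|\right|\to0,
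\label{conv2}
\end{equation}
\emph{where $r_c(\varphi)$ is the radius of curvature at the point that
reflects an incident ray into direction $\varphi$.}
\medskip

For a circle with constant $\beta$, these formulas give \eqref{old} and
the angular distribution of \cite{SV}. Two points in that paper need
qualification. First, the remainder $O(k^{-1})$ quoted there for
$\sigma$ is too small: for a Dirichlet circle without flux, the
correction is of exact order $k^{-2/3}$ \cite{Wu}. Second, $f_0$ is
negligible at fixed angles, but it is of the same order as $f_c$ inside
the peak. By \eqref{f0}, it cancels the last term of \eqref{single}, so
that the full intensity obeys
\begin{equation}
\frac{2\pi}k\,|f(k,\xi/k)|^2\to\frac4{\xi^2}\sin^2\left(\mu\pi+\frac{w\xi}2\right),
\qquad\xi\neq0 .
\label{pattern}
\end{equation}
This justifies, for every vortex of the above class, the pattern given
by the Kirchhoff approximation, cf.\ \cite{Ola}.

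\section{Summary and discussion}

The quasiclassical optical theorem of \cite{SV} does not depend on the
circular shape of the vortex. For one vortex of any shape, with the
origin inside it, \eqref{main1} and \eqref{main2} give
\begin{equation}
2\cos(\mu\pi)\,\overline{\sqrt{2\pi/q}\;{\rm Im}f_c(q,0)}+2w\sin^2(\mu\pi)
=\overline\sigma+O(\eta^{-1/2}),
\end{equation}
and both sides equal $2w+O(\eta^{-1/2})$. The diameter is replaced by
the width of the shadow, while corners, cavities and variations of the
boundary condition affect only the remainder. For several vortices,
$\overline\sigma$ is no longer flux independent: each gap in the shadow
adds the periodic term shown in \eqref{new}.

In ordinary units the error is of order $R(\eta R)^{-1/2}$, where $R$ is
the radius of a disc containing the vortices. The band must therefore
satisfy $\eta R\gg1$, but its relative width $\eta/k$ may tend to zero.
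The results thus apply to nearly monochromatic beams.

For general shapes we have determined the averages of the amplitude and
of the integrated cross sections. For the averaged intensity in the
peak, the Schwarz inequality gives only the lower bound
$\overline{|F|^2}\geq|F_\infty|^2-O(\eta^{-1/2})$, since delayed forward
rays may add to it. For convex vortices the intensity is determined
without averaging, but we have not established a rate of convergence.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

Let $u$ have asymptotics of the form \eqref{asym} with some $g$ and
$g'$, and put $s=-(D^2+k^2)u$. In the Robin case put
$s_\partial={\bf n}\cdot Du+\beta u$, where ${\bf n}$ is the outer normal
of $\Omega$. Green's formula and unitarity give
\begin{equation}
2\ii k\,(Sg-g',Sh)_k=\int_\Omega s\psi_h^*+\int_{\partial\Omega}s_\partial\psi_h^* .
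\label{green}
\end{equation}
The last term is absent if $u$ obeys the boundary condition, in
particular if it vanishes near $K$.

\emph{High partial waves.} Let $\lambda_n$ be the Euclidean norm of the
$n$th column of $S-S_0$. Then
$\lambda_n^2=2-2\,{\rm Re}[S_{nn}T_0^*(y_n)]$, and the $n$th row has the
same norm. Put $\nu=|n-\mu|$. At wave number $q$, take for $u$ the
function $J_\nu(qr)e^{\ii n\varphi}$ times a smooth radial cutoff, equal
to 0 for $r\leq1$ and to 1 for $r\geq2$, and call its residual $s_n(q)$.
By \eqref{green},
\[
\lambda_n=\frac{{\cal N}_q(s_n(q))}{2\sqrt q},\qquad
{\cal N}_q(s)=\sup_{\|h\|_q=1}|\langle s,\psi_h\rangle| .
\]
The relations $|J_\nu(z)|\leq(ez/2\nu)^\nu$ and $2J_\nu'=J_{\nu-1}-J_{\nu+1}$
give
\begin{equation}
\|s_n\|+\|\partial_qs_n\|\leq C2^{-\nu}\qquad
(q\leq3k/2,\quad\nu>10k,\quad k\geq2).
\label{sn}
\end{equation}
This proves the exponential decrease of the matrix elements at fixed
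$q$. Further, the adjoint of the isometry ${\cal W}$ is a contraction,
so $\int dq\,{\cal N}_q(s)^2\leq2\pi\|s\|^2$ for fixed $s$. Write
$s_n(q)=s_n(k/2)+\int_{k/2}^q\partial_qs_n$. Minkowski's inequality then
bounds the norm of $\lambda_n$ in $L^2(k/2,3k/2)$ by $Ck2^{-\nu}$. On
this interval $\tau\leq C\sum_{\nu>10k}\nu\lambda_n$. Since $|\alpha|^2$ is
bounded in $L^2$, we get $\overline\tau=O(2^{-k})$.

\emph{Free beams.} Let $b$ be a compactly supported profile, smooth
except for a possible jump at $y=0$. Its transform
$\hat b(\xi)=\int dy\,be^{-\ii\xi y}$ obeys
$|\hat b^{(j)}(\xi)|\leq C_j(1+|\xi|)^{-1-j}$. Take
$\zeta\in C_0^\infty(-\pi/4,\pi/4)$ equal to 1 on $[-\pi/8,\pi/8]$, and
define the solution of the free Helmholtz equation
\begin{equation}
\phi_b=\frac q{2\pi}\int d\theta\,\zeta(\theta)\hat b(q\theta)
e^{\ii qr\cos(\varphi-\theta)}.
\end{equation}
By stationary phase, the converging part of $e^{\ii\Theta_-}\phi_b$ and
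the diverging part of $e^{\ii\Theta_+}\phi_b$ have the same coefficients
$\tilde b_n$ in the sense of \eqref{asym}, namely
\begin{equation}
\sum_n\tilde b_ne^{\ii n\theta}=qe^{\ii\mu\theta}\zeta(\theta)\hat b(q\theta),\qquad
\tilde b_n=\int\frac{d\xi}{2\pi}\,\zeta(\xi/q)\hat b(\xi)e^{\ii\xi y_n}.
\label{coef}
\end{equation}
Thus $\tilde b_n$ is the value at $y_n$ of $b$ smoothed on the scale
$1/q$. It follows that $|\tilde b_n-b(y_n)|\leq C(1+q|y_n|)^{-1}$, and
\begin{equation}
\|\tilde b-{\bf b}\|_q\leq Cq^{-1/2}.
\label{smooth}
\end{equation}
By \eqref{iso}, we may use the smoothed sequences in $\Psi_\pm$ and
$\Psi'_-$ at the cost of $O(k^{-1/2})$.

\emph{Comparison with free packets.} In what follows $b$ stands for
either profile, and $X$ may be replaced by $3X$. With polar coordinates
$(p,\theta)$ for the momentum ${\bf p}$, the free packets are
\[
\Phi_\pm=\int\frac{dq}{\sqrt{2\pi}}\,\alpha e^{\mp\ii qX}\phi_b
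=\int\frac{d^2p}{(2\pi)^{3/2}}\,Me^{\ii{\bf p}\cdot{\bf r}\mp\ii Xp},\qquad
M=\alpha(p)\zeta(\theta)\hat b(p\theta).
\]
Let $\chi_\pm(x)$ be smooth, equal to 0 for $\pm x\leq1$ and to 1 for
$\pm x\geq2$. The states $e^{-\ii tH}\Psi_-$ and
$\chi_-e^{\ii\Theta_-}e^{\ii t\Delta}\Phi_-$ have the same converging part,
so their difference tends to zero as $t\to-\infty$. Duhamel's formula
gives
\begin{equation}
\|\Psi_--\chi_-e^{\ii\Theta_-}\Phi_-\|\leq\int_{-\infty}^0dt\,
\|(2\chi_-'\partial_x+\chi_-'')e^{\ii t\Delta}\Phi_-\| .
\label{cook}
\end{equation}

At fixed $p_y$, the support of $M$ in $p_x$ has length $O(\eta)$. Since
$\partial_{p_x}^j(p\theta)=O(|p_y|k^{-j})$ there, we have
$|\partial_{p_x}^jM|\leq C\eta^{-1/2-j}(1+|p_y|)^{-1}$. For $-2\leq x\leq-1$
and $t\leq0$, the phase $\Lambda=p_xx+Xp-tp^2$ obeys
\[
\partial_{p_x}\Lambda=x+X\cos\theta+2|t|p_x\geq\tfrac12(1+k|t|),\qquad
|\partial_{p_x}^{j+1}\Lambda|\leq Ck^{-j}(1+k|t|).
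\]
We integrate twice by parts in $p_x$ and use Plancherel's theorem in
$p_y$. This bounds the integrand of \eqref{cook} by
$Ck\eta^{-3/2}(1+k|t|)^{-2}$, so the integral is $O(\eta^{-3/2})$. The
same argument with $t\to+\infty$ applies to $\Psi_+$. Hence
\begin{equation}
\Psi_\pm=\chi_\pm e^{\ii\Theta_\pm}\Phi_\pm+O(\eta^{-1/2}).
\label{free}
\end{equation}

\emph{Shape of the free packets.} Consider $\Phi_\pm-b(y)P(x\mp X)$, with
$P$ not yet cut off. Up to a constant factor, its Fourier transform
relative to the point $(\pm X,0)$ is
\[
Z=Me^{\mp\ii X(p-p_x)}-\alpha(p_x)\hat b(p_y).
\]
In the region $|p_y|>k/10$, both terms and their gradients have norm
$O(k^{-1/2})$, by the decrease of $\hat b$. In the region $|p_y|\leq k/10$
we have $\zeta=1$ on the supports of both terms. There $p-p_x$ and
$p\theta-p_y$ are $O(p_y^2/k)$, their gradients are $O(|p_y|/k)$, and
$|p\theta|\geq|p_y|$. The mean value theorem gives
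\begin{align*}
|Z|&\leq C\eta^{-1/2}k^{-1}p_y^2\sup_{|\xi|\geq|p_y|}
\bigl(|\hat b(\xi)|+|\hat b'(\xi)|\bigr),\\
|\nabla Z|&\leq C\eta^{-3/2}(1+|p_y|)^{-1}+C\eta^{-1/2}k^{-1}.
\end{align*}
In the second line, the first term accounts for the derivatives that
fall on $\alpha$. The second accounts for the derivative of the
exponential and for the difference of the two terms containing
$\hat b'$.

Thus $\|Z\|=O(k^{-1/2})$ for smooth $b$, whose transform decreases
rapidly. If $b$ has a jump, then $\|Z\|\leq C$ and
$\|\nabla Z\|\leq C(\eta^{-1}+k^{-1/2})$. By Plancherel's theorem, the
difference then has norm $O(\eta^{-1/2})$ outside the disc of radius
$\varepsilon_0$ about $(X,0)$. Its part inside the disc, multiplied by
$e^{\ii\Theta_+}$, is $\Xi$. Finally, cutting off $P$ costs $O(\eta^{-1})$.
Together with \eqref{free}, this proves \eqref{packets}. None of these
estimates involves the shape of $K$ or the size of the fluxes.

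\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

Here the vortex is as in Subsection 3.3, and constants may depend on
its shape and on $\beta$.

\emph{A bound on the exact solutions.} We use the multiplier method of
Morawetz and Ludwig \cite{Mor}, with a multiplier that vanishes on the
boundary. Let $d$ be the distance to $K$ and $\rho=d-\ln(1+d)$. Let
$\psi=\psi_h$, where $\|h\|_k=1$ and $h$ has finitely many nonzero
entries. Since the components of $D$ commute, the vector field
\[
{\bf j}=2\,{\rm Re}\left[(\nabla\rho\cdot D\psi)^*D\psi\right]
+(k^2|\psi|^2-|D\psi|^2)\nabla\rho
+\Delta\rho\,{\rm Re}(\psi^*D\psi)-\tfrac12|\psi|^2\nabla\Delta\rho
\]
satisfies
\begin{equation}
\nabla\cdot{\bf j}=2\sum_{l,m}(\partial_l\partial_m\rho)(D_l\psi)^*D_m\psi
-\tfrac12|\psi|^2\Delta^2\rho .
\label{mor}
\end{equation}
The flux of ${\bf j}$ at infinity is $4k^2$, by \eqref{asym} and
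unitarity. On the boundary $\nabla\rho=0$, so that
$|{\bf n}\cdot{\bf j}|\leq C|\psi|^2$. The Hessian of $\rho$ has eigenvalue
$(1+d)^{-2}$ along $\nabla d$. Across $\nabla d$ it has eigenvalue
$\kappa d/[(1+d)(1+\kappa d)]$, where $\kappa>0$ is the curvature at the
nearest boundary point. Also, $\Delta^2\rho=O((1+d)^{-3})$.

Let $D_\parallel$ and $D_\perp$ be the components of $D$ along and across
$\nabla d$. Put $\omega=d(1+d)^{-3}$ and define the finite quantities
\[
Q=\int_\Omega\left[\frac{|D_\parallel\psi|^2+d\,|D_\perp\psi|^2}{(1+d)^2}
+k^2\omega|\psi|^2\right],\qquad
L=\int_\Omega\frac{|\psi|^2}{(1+d)^2}+\int_{\partial\Omega}|\psi|^2 .
\]
Integration of \eqref{mor} bounds the gradient terms of $Q$ by
$C(k^2+L)$. Multiplying the equation for $\psi$ by $\omega\psi^*$ and
integrating, we get $k^2\int\omega|\psi|^2\leq\int\omega|D\psi|^2+CL$. Hence
$Q\leq C(k^2+L)$.

On each normal line, with $d_0=k^{-2/3}$, we have
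\[
\sup_{d\leq2d_0}|\psi|^2\leq Cd_0\int_0^{2d_0}|D_\parallel\psi|^2
+Cd_0^{-2}\int_{d_0}^{2d_0}\omega|\psi|^2 ,
\]
while $(1+d)^{-2}\leq2\omega/d_0$ for $d\geq d_0$. These inequalities give
$L\leq Ck^{-2/3}Q$, and so $L\leq Ck^{4/3}$ for large $k$. Now
\eqref{green} yields
\begin{equation}
\|Sg-g'\|_k\leq Ck^{-1/3}\left(\|(1+d)s\|+\|s_\partial\|\right).
\label{stab}
\end{equation}
In the Dirichlet case $u$ must vanish on the boundary, and $s_\partial$
is omitted. By \eqref{sn} and \eqref{stab}, $\tau(k)\to0$ without
averaging.

\emph{Approximate solutions.} Fix a small $\ell>0$ and split the profile
$a$ of Subsection 3.2 into smooth nonnegative parts, $a=a_1+a_2+a_3$.
Here $a_1$ is supported outside $I$, $a_2$ in the interior of $I$, and
$a_3$ within distance $\ell$ of its ends. For smooth $b$ and $q=k$, the
Fourier transform in $y$ of $e^{-\ii kx}\phi_b-b$ is
\[
\frac{\zeta(\theta)\hat b(k\theta)}{\cos\theta}\,e^{\ii kx(\cos\theta-1)}-\hat b(p_y),
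\qquad p_y=k\sin\theta .
\]
For $|x|\leq2$, this function and its $x$-derivative are $O(k^{-1})$ in
every Schwartz seminorm. Gluing $\phi_b$ to $be^{\ii kx}$ by means of
$\chi_\pm$ therefore leaves a residual with $\|(1+d)s\|=O(1)$.

Let $b$ be the part of $a_1$ on one side of $I$, and take
\[
u=e^{\ii\Theta}\left[be^{\ii kx}+(\chi_-+\chi_+)(\phi_b-be^{\ii kx})\right],
\]
where $\Theta$ is the primitive of ${\bf A}$ obtained by continuing
$\Theta_-$ past $K$ on that side. Since $T=T_0$ outside $I$, relations
\eqref{smooth} and \eqref{stab} give $\|(S-S_0){\bf a}_1\|_k\to0$.

For $a_2$ we use the same incident wave to the left of $K$, omit it
behind $K$, and add the reflected wave $Be^{\ii k\Sigma}$ of geometrical
optics, where
\[
|\nabla\Sigma|=1,\qquad2\nabla\Sigma\cdot DB+B\Delta\Sigma=0 .
\]
On the illuminated arc we set $\Sigma=x$,
${\bf n}\cdot\nabla\Sigma=-n_x$ and $B=\mp e^{\ii\Theta}a_2$, with the upper
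sign for the Dirichlet condition. That condition then holds exactly. In
the Robin case the terms of order $k$ cancel, and $s_\partial=O(1)$.

The rays concerned are not tangent to the boundary. By convexity, the
reflected rays neither cross nor return to $K$. The ray incident at
height $y$ leaves in a direction $\varphi(y)$ bounded away from zero, with
$|dy/d\varphi|=\frac12r_c(\varphi)|\sin(\varphi/2)|$. At distance $t$ along
it, $|B|=a_2(y)(1+t|\varphi'(y)|)^{-1/2}$, and the phase of $B$ changes by
the line integral of ${\bf A}$. The change of variables from $(y,1/t)$
to $(\varphi,1/r)$ is smooth up to infinity. Hence $\Sigma-r$ and
$\sqrt r\,B$ are smooth functions of $(\varphi,1/r)$ there, and the
residual $-e^{\ii k\Sigma}D^2B$ is $O(r^{-5/2})$ uniformly in $k$. By
\eqref{stab}, $\|S{\bf a}_2-g'\|_k\to0$, where $g'$ describes the
reflected wave. Collecting the three parts, we obtain, in the norm
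$\|\cdot\|_k$,
\begin{equation}
(S-S_0){\bf a}=g'-S_0{\bf a}_2+O(\sqrt\ell)+o(1).
\label{sum}
\end{equation}

The map $g\mapsto(2\pi k)^{-1/2}\sum_ng_ne^{\ii n\varphi}$ is unitary onto
$L^2(-\pi,\pi)$. It takes $g'$ to a function with squared modulus
$a_2^2|dy/d\varphi|$, which vanishes near $\varphi=0$. By \eqref{coef} and
\eqref{smooth}, it takes ${\bf b}$ to
$\sqrt{k/2\pi}\,e^{\ii\mu\varphi}\hat b(k\varphi)+o(1)$, which concentrates at
$\varphi=0$. Hence $(g',{\bf b})_k\to0$. Inserting \eqref{sum} into
\eqref{cut} and letting first $k\to\infty$ and then $\ell\to0$, we get
\eqref{conv1}.

Finally, $c=(S-S_0){\bf a}+o(1)$. The sequence $S_0{\bf a}_2$ has profile
$T_0a_2$, whose Fourier transform differs from $F_\infty$ by
$O(\sqrt\ell)$ in $L^2$. The product of the angular functions of the two
main terms in \eqref{sum} tends to zero in $L^1$. Taking the squared
modulus and the same two limits, we get \eqref{conv2}.

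\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C}

Let $K$ be the segment $|x|\leq1/2$, $y=0$, with the Dirichlet condition
and ${\bf A}=0$. The scattered wave is a single-layer potential with a
density in $H^{-1/2}(\mathbb R)$ supported on the segment. In Fourier
form it reads
\[
\int ds\,m_k(s)v_k(s)\exp\left[\ii(k-s)x+\ii\sqrt k\,|y|/m_k(s)\right],\qquad
m_k(s)=[s(2-s/k)]^{-1/2}.
\]
Here $v_k(s)=\int dx\,\varrho_k(x)e^{\ii sx}$, and $\varrho_k$ is a multiple of
the density times $e^{-\ii kx}$. The function $m_k$ is positive for
$0<s<2k$ and negative imaginary outside this interval. The cross
section and the boundary condition are
\begin{equation}
\sqrt k\,\sigma=4\pi\int_0^{2k}ds\,m_k|v_k|^2,\qquad
\int ds\,m_kv_ke^{-\ii sx}=-1\quad(|x|<1/2).
\label{plate}
\end{equation}
Pairing the second relation with $\varrho_k^*$ gives
$\int|m_k||v_k|^2\leq\sqrt2\,|v_k(0)|$. On the other hand,
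$|m_k|\geq(1+|s|)^{-1}$ for $k\geq1$, so that
\[
|v_k(0)|^2\leq C\|\varrho_k\|_{H^{-1/2}}^2\leq C\int ds\,|m_k||v_k|^2 .
\]
All these quantities are therefore bounded, and the entire functions
$v_k$ form a normal family.

Suppose that $\sqrt k\,\sigma\to0$ along a sequence $k\to\infty$. By
\eqref{plate}, every limit of $v_k$ vanishes for $s>0$, and hence
identically. Thus $v_k\to0$ locally uniformly. Take
$\gamma\in C_0^\infty(-1/2,1/2)$ with unit integral, so that
$\int ds\,m_kv_k\hat\gamma=-1$. The part of this integral over
$|s|\leq s_0$ tends to zero. The rest is at most
$C(\int_{|s|>s_0}|m_k||\hat\gamma|^2)^{1/2}$. This is small for large $s_0$,
uniformly in $k$, because the integrals of $|m_k|$ over unit intervals
are uniformly bounded. The contradiction proves that
$\liminf_{k\to\infty}\sqrt k\,\sigma>0$.

\end{document}
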